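\documentclass[aps,prl,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mcL}{{\mathcal L}}
\newcommand{\mcJ}{{\mathcal J}}
\newcommand{\mcU}{{\mathcal U}}
\newcommand{\mcK}{{\mathcal K}}
\newcommand{\mcS}{{\mathcal S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Thermodynamic length and optimal paths under kinetic control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molecular machines manipulate barriers as well as energies. We find the minimum dissipation of a long finite-time transformation, exactly at leading order, for any compact set of controls acting on a finite Markov network or on an overdamped diffusion on a torus. It is set by a Finsler length, which equals the friction-tensor length when the equilibrium state determines the dynamics and can be much shorter otherwise. If barriers can be shifted by $B\,k_{\rm B}T$, friction geodesics dissipate up to $\cosh^2(B/2)$ times the minimum, and this factor is sharp. Beating them requires sustained switching, however slow the transformation. Exactly solvable spin models illustrate the gain.
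\end{abstract}

\maketitle

\paragraph*{\bf Introduction.}
An ion pump changes the affinity of a binding site, but it also opens and closes gates on either side of that site. An enzyme speeds a reaction without shifting its equilibrium. Stochastic pumps likewise rely on modulating both energies and barriers~\cite{Rahav}. Moving a barrier does no work on the occupied states, yet it determines how much of the work done by the other controls is lost as heat. A theory of efficient machines must therefore say how such kinetic controls should be used.

The standard tool for minimizing dissipation is thermodynamic length~\cite{Salamon,Crooks}. Sivak and Crooks showed from linear response that a slow, smooth protocol $\lambda(t)$ has excess power $\dot\lambda\cdot\zeta\dot\lambda$, where the friction tensor $\zeta$ is the time-integrated covariance of the conjugate forces~\cite{SC}. They concluded that optimal protocols of duration $\tau$ are geodesics of $\zeta$, with excess work $\mcL^2/\tau$ for a geodesic of length $\mcL$.

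Later work added higher-order response~\cite{Blaber,Wadia,DAmbrosia} and counterdiabatic terms~\cite{Zhong}, identified the metric with optimal transport restricted to the accessible equilibria~\cite{Chenn,Zhong,SawchukA}, and used its curvature to quantify the cost of constraints~\cite{SawchukB}. All of these keep the geodesic as the leading approximation. The most recent geometric treatments assume that different controls give different equilibria~\cite{Zhong,SawchukB}, which excludes kinetic control. Exact minima are known at the opposite extreme, where the dynamics can be chosen freely at fixed mobility or activity~\cite{Aurell,Dechant,VanVu}. To our knowledge no general formula covers limited control of both energies and barriers.

Here we supply that formula. We minimize over all protocols, assuming no smoothness, detailed balance or spectral gap, and prove that $\tau$ times the minimum converges to the square of an explicit length $\ell$. Under the usual assumptions $\ell=\mcL$, so the geodesic law is globally valid there. With kinetic controls it can fail at leading order. We give a criterion for this failure, bound its size sharply, and show that $\mcL$ is the optimum only among protocols whose barriers move slowly.

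\paragraph*{\bf Derivation.}
We set $k_{\rm B}T=1$. A system has $N$ states, joined by finitely many channels $e=(x,y)$. Several channels may join the same pair of states. The control $u$ takes values in a compact metric space $U$. In a distribution $p$, the forward and backward fluxes through $e$ are
\be
j_e^+=k_e(u)\,\me^{a_e(u)/2}p_x ,\qquad j_e^-=k_e(u)\,\me^{-a_e(u)/2}p_y .
\ee
We assume only that $k_e\ge0$ and $a_e$ are continuous. Channels may close ($k_e=0$), and the forces $a_e$ need not be conservative.

The fluxes define the master equation $\dot p=R(u)p$ and the entropy production rate
\be
\sigma(p,u)=\sum_e (j_e^+-j_e^-)\left[a_e+\ln(p_x/p_y)\right].
\ee
A protocol is any measurable function $u(t)$ on $[0,\tau]$. Given positive initial and target distributions $p_a$ and $p_b$, we set $p(0)=p_a$ and define the dissipation
\be
\Sigma=\int_0^\tau\! dt\,\sigma+D\big(p(\tau)\|p_b\big),
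\ee
where $D$ is the relative entropy. For conservative driving between equilibria $p_a$ and $p_b$, $\Sigma$ is the mean excess work, including any jumps of the control. We write $\Sigma_{\min}(\tau)$ for its infimum over protocols. Constants $C$ below do not depend on $\tau$ or on the protocol.

For a function $\phi$ of the state, put $\nabla_e\phi=\phi_y-\phi_x$. The Onsager matrix $G(p,u)$ is the symmetric matrix defined by
\be
\phi\cdot G\phi=\sum_e w_e(\nabla_e\phi)^2 ,\qquad w_e=\frac{j_e^+-j_e^-}{\ln(j_e^+/j_e^-)} ,
\ee
with $w_e=j_e^+$ when the two fluxes are equal~\cite{Maas}. It is bounded and continuous. Since $\phi\cdot\dot p=\sum_e(j_e^+-j_e^-)\nabla_e\phi$, the Cauchy-Schwarz inequality gives
\be
(\phi\cdot\dot p)^2\le\sigma\;\phi\cdot G\phi , \label{CS}
\ee
and in particular $|\dot p|^2\le C\sigma$. For a velocity $v$ we write $\|v\|_G^2=\sup_\phi(2v\cdot\phi-\phi\cdot G\phi)$. This equals $\alpha\cdot G\alpha$ if $v=G\alpha$, and is infinite if $v$ is outside the range of $G$.

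Call a control \emph{balanced} at $p$ if $\sigma(p,u)=0$, so that every net current vanishes. Let $\mcU(p)$ be the compact set of such controls, and let $\mathcal G(p)$ be the convex hull of $\{G(p,u):u\in\mcU(p)\}$. Define
\begin{subequations}\label{F}
\begin{align}
F(p,v)^2&=\min_{G\in\mathcal G(p)}\|v\|_G^2 \label{Fa}\\
&=\sup_\phi\,[\,2v\cdot\phi-H(p,\phi)\,], \label{Fb}
\end{align}
\end{subequations}
where $H(p,\phi)=\max_{u\in\mcU(p)}\phi\cdot G(p,u)\phi$. If $\mcU(p)$ is empty, $H=-\infty$ and $F=\infty$. The two forms agree by the minimax theorem~\cite{Sion}, because $2v\cdot\phi-\phi\cdot G\phi$ is concave in $\phi$ and affine in $G$, and $\mathcal G(p)$ is compact and convex. Thus $F$ is a norm on the velocities where it is finite. It defines a divergence and a distance,
\be
\mcJ[\gamma]=\int_0^1\! ds\,F(\gamma,\gamma')^2,\qquad \ell^2=\inf_\gamma\mcJ[\gamma],
\ee
where $\gamma$ runs over absolutely continuous paths of positive distributions from $p_a$ to $p_b$. Parametrizing by arc length shows that $\ell=\inf\int ds\,F$.

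We first show that no probability can be driven to zero. Let $A=\max_{e,u}|a_e(u)|$, and let $P_n(t)$ be the sum of the $n$ smallest probabilities. At almost every time when $P_n$ decreases, a net current flows from one of these states $x$ to a state $y$ outside them. This requires $p_y\le\me^Ap_x$, and hence $P_{n+1}\le(1+\me^A)P_n$. Therefore
\be
\inf_tP_n\ge\min\left\{P_n(0),\ \frac{\inf_tP_{n+1}}{1+\me^A}\right\}.
\ee
Descending from $P_N=1$ gives
\be
p_x(t)\ge p_*\equiv(1+\me^A)^{1-N}\min_y (p_a)_y . \label{floor}
\ee
The same bound holds along any path of finite $\mcJ$. Such a path moves probability only through open balanced channels, across which $p_y\le\me^Ap_x$ again holds.

Next we bound the dissipation from below. Take durations $\tau_n\to\infty$ and protocols for which $\tau_n\Sigma_n$ has a finite limit $I$. Let $\gamma_n(s)$, $u_n(s)$, $\sigma_n(s)$ and $G_n(s)$ be the distribution, control, entropy production rate and Onsager matrix at time $\tau_ns$. Then $\int_0^1ds\,\tau_n^2\sigma_n\le\tau_n\Sigma_n$, so Eq.~\eqref{CS} bounds $\gamma_n'$ in $L^2$. Along a subsequence, $\gamma_n\to\gamma$ uniformly, $\gamma_n'\to\gamma'$ weakly, and $\sigma_n(s)\to0$ for almost every $s$. The limit path is positive by Eq.~\eqref{floor}, and it ends at $p_b$ because $D(\gamma_n(1)\|p_b)\le\Sigma_n\to0$.

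Wherever $\sigma_n(s)\to0$, every limit point of $u_n(s)$ lies in $\mcU(\gamma(s))$. That set is therefore nonempty, and $\limsup_n\phi\cdot G_n(s)\phi\le H(\gamma(s),\phi)$ for every $\phi$. Equation~\eqref{CS} also implies
\be
2\phi\cdot\gamma_n'-\phi\cdot G_n\phi\le\tau_n^2\sigma_n .
\ee
Let $\phi(s)$ be measurable with finitely many values. Integrating, and using weak convergence and Fatou's lemma, we obtain
\be
\int_0^1\! ds\,[\,2\phi\cdot\gamma'-H(\gamma,\phi)\,]\le I .
\ee
Now fix a dense sequence of vectors beginning with zero. At each $s$, choose $\phi(s)$ to maximize the integrand among the first $m$ of them. As $m\to\infty$, monotone convergence and Eq.~\eqref{Fb} give
\be
\ell^2\le\mcJ[\gamma]\le I . \label{lower}
\ee

It remains to construct protocols that reach this bound. Let $\gamma$ be any path with finite $\mcJ$. For almost every $s$, Eq.~\eqref{Fa} provides controls $u_i(s)\in\mcU(\gamma(s))$, probability weights $\nu_i(s)$ and a vector $\alpha(s)$ such that
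\be
\bar G=\sum_i\nu_iG(\gamma,u_i),\quad \gamma'=\bar G\alpha,\quad \alpha\cdot\bar G\alpha=F^2 .
\ee
By Carath\'eodory's theorem $N$ controls suffice, since only the vector $\bar G\alpha$ has to be reproduced. These conditions define a Borel set with nonempty sections, so the choices can be made Lebesgue measurable in $s$~\cite{Kechris}.

Set $s=t/\tau$, and consider first the mixed dynamics $\dot p=\sum_i\nu_iR(u_i)p$, with cost rate $\bar\sigma=\sum_i\nu_i\sigma(p,u_i)$. Let $r_x=p_x/\gamma_x$, and let $\mu\ge1$ be the maximum of $r_x$ over states and times. Because $u_i$ is balanced at $\gamma$, its fluxes in the distribution $p$ are $j_e^+=c_er_x$ and $j_e^-=c_er_y$, with $c_e=w_e(\gamma,u_i)$. Hence $\sigma(p,u_i)=\sum_ec_e\nabla_er\,\nabla_e\ln r$. Summing over $i$, and using $(\nabla_er)^2\le\mu\,\nabla_er\,\nabla_e\ln r$, we find
\be
\bar\sigma=-\dot p\cdot\ln r,\qquad r\cdot\bar Gr\le\mu\bar\sigma .
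\ee
The accumulated cost $S(t)=D(p\|\gamma)+\int_0^tdt'\,\bar\sigma$ therefore obeys
\be
S(t)=-\frac1\tau\int_0^t\! dt'\; r\cdot\bar G\alpha\le\sqrt{\mu S(t)\mcJ/\tau}\ , \label{balance}
\ee
by the Cauchy-Schwarz inequality. Thus $S\le\mu\mcJ/\tau$ at all times.

The inequality $z\ln z-z+1\ge(\sqrt z-1)^2$ gives $D(p\|\gamma)\ge p_*(\sqrt{r_x}-1)^2$ for each $x$. Applying this where $r_x=\mu$ yields $1-\mu^{-1/2}\le\sqrt{\mcJ/(p_*\tau)}$. For $\tau>\mcJ/p_*$ we conclude that
\be
S(\tau)\le\frac{\mcJ}{\big(\sqrt\tau-\sqrt{\mcJ/p_*}\big)^2}\ . \label{upper}
\ee
No relaxation time has entered this estimate.

Genuine protocols approach the mixture by switching~\cite{Warga}. At fixed $\tau$, cut $[0,\tau]$ into short intervals. Within each interval, apply $u_i(t/\tau)$ for a time equal to the integral of $\nu_i$ over that interval. As the intervals shrink, the rate matrix converges weak-$*$ in $L^\infty$ to the mixed one, so the solutions of the linear master equation converge uniformly. Since $\sigma$ is uniformly continuous on $\{p\ge p_*\}\times U$, the dissipation converges to $S(\tau)$.

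Equations~\eqref{lower} and~\eqref{upper} together prove the main result. For every control set as above and every pair of positive distributions,
\be
\lim_{\tau\to\infty}\tau\,\Sigma_{\min}(\tau)=\ell^2 , \label{main}
\ee
including the case $\ell=\infty$. Moreover, for every $\tau>\ell^2/p_*$,
\be
\Sigma_{\min}(\tau)\le\frac{\ell^2}{\big(\sqrt\tau-\ell/\sqrt{p_*}\big)^2}\ .
\ee
When $\ell$ is finite, Eq.~\eqref{lower} also shows that shortest paths of $F$ exist, and that the trajectories of near-optimal protocols converge to them along subsequences.

Equation~\eqref{main} also holds for an overdamped diffusion $\partial_tp=\nabla\cdot[M_u(\nabla p-pf_u)]$ on a flat torus, with smooth positive $p_a$ and $p_b$. Here the symmetric positive-definite mobility $M_u(x)$ and the force $f_u(x)$ are $C^1$ fields that depend continuously on $u$ in the $C^1$ norm. The definitions become
\begin{align}
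\sigma&=\int\! dx\,p\,(f-\nabla\ln p)\cdot M(f-\nabla\ln p),\notag\\
\phi\cdot G\phi&=\int\! dx\,p\,\nabla\phi\cdot M\nabla\phi ,
\end{align}
with $\phi$ in the Sobolev space $H^1$ and $\mathcal G(p)$ the closed convex hull. Paths are positive, continuous in the uniform norm, and have $\gamma'\in L^2(H^{-1})$. Four steps of the proof change.

(i) Equation~\eqref{floor} is replaced by the Gaussian bounds and H\"older estimates for uniformly parabolic equations in divergence form~\cite{Aronson}. These confine all solutions, including mixed ones, to one set of positive densities that is compact in the uniform norm.

(ii) In the lower bound, this compactness and the $L^2(H^{-1})$ bound on $\gamma_n'$ give uniform convergence. Limit points of $u_n(s)$ are balanced because $\sigma$ is lower semicontinuous. The dense sequence of test functions is taken in $H^1$.

(iii) By compactness of $U$, any mixture of mobilities is matched to relative accuracy $\epsilon$ by a number of controls that depends only on $\epsilon$. This multiplies $\mcJ$ by at most $1+\epsilon$, and we let $\epsilon\to0$ at the end. Balance means $\nabla\ln\gamma=f_{u_i}$, which is bounded. So $p$ and $\gamma$ both lie in $L^2(H^1)\cap H^1(H^{-1})$ and are bounded away from zero and infinity, which justifies the chain rule behind Eq.~\eqref{balance}. Since $\mu$ is bounded by (i), $D(p\|\gamma)\le\mu\mcJ/\tau\to0$ uniformly in time. Compactness then forces $\mu\to1$.

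(iv) Under ever faster switching, the densities converge uniformly, and weakly in $L^2(H^1)$, to the unique mixed solution. The limit is identified by moving all spatial derivatives onto a test function. The dissipation of each switched protocol is the linear functional $-\int dt\,(p/\gamma)\cdot\partial_t\gamma$, so it converges as well.

\paragraph*{\bf Discussion.}
To compare with the friction tensor, we return to finite networks and write $u=(\lambda,\kappa)$. The energetic controls $\lambda$ range over a compact convex set in $\mathbb R^d$. They fix the forces $a_e=E_x(\lambda)-E_y(\lambda)$ and an equilibrium $\pi(\lambda)$, which we take to be a smooth embedding. The kinetic controls $\kappa$ range over a compact subset $\mcK$ of Euclidean space and affect only the $k_e$. For now, the open channels connect all states at every $u$, and $p_a$ and $p_b$ are equilibria.

Then $\mcU(p)$ is $\{\lambda\}\times\mcK$ if $p=\pi(\lambda)$, and is empty otherwise. Write $G_\kappa$ for the Onsager matrix at $p=\pi(\lambda)$, where $w_e=k_e\sqrt{\pi_x\pi_y}$. Detailed balance gives $R(\pi\alpha)=-G_\kappa\alpha$, and $\dot\pi=\pi\,\dot\lambda\cdot\delta X$, with $\delta X$ the fluctuation of the conjugate forces. It follows, as in Ref.~\cite{SawchukA}, that $\|\dot\pi\|^2_{G_\kappa}=\dot\lambda\cdot\zeta(\lambda,\kappa)\dot\lambda$. The friction vanishes along $\kappa$, so the geodesic prescription of Ref.~\cite{SC} gives
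\be
\mcL=\inf_{\lambda(s)}\int_0^1\! ds\,\min_\kappa\sqrt{\lambda'\cdot\zeta(\lambda,\kappa)\lambda'}\ \ge\ \ell .
\ee
This selects the best single setting of the barriers at each point, whereas Eq.~\eqref{Fa} selects the best mixture. Without kinetic controls the two coincide. Equation~\eqref{main} then proves that no protocol, however irregular, beats the geodesic at leading order.

A simple test decides whether mixing helps. Let $\kappa$ minimize the friction for a given $\dot\lambda$, and let $\alpha$ solve $G_\kappa\alpha=\dot\pi$. Then $F^2=\dot\lambda\cdot\zeta(\lambda,\kappa)\dot\lambda$ if and only if
\be
\alpha\cdot G_{\kappa'}\alpha\le\alpha\cdot G_\kappa\alpha\quad\text{for all }\kappa'\in\mcK . \label{test}
\ee
For sufficiency, take $\phi=\alpha$ in Eq.~\eqref{Fb}. For necessity, note that admixing a small weight of $\kappa'$ changes $\|\dot\pi\|_G^2$ at the rate $\alpha\cdot(G_\kappa-G_{\kappa'})\alpha$. Hence $\ell<\mcL$ whenever Eq.~\eqref{test} fails on a set of positive length along a shortest friction path. For $d=1$ the path is unique, and the converse holds too.

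The test fails readily for Arrhenius kinetics, where $\ln k_e$ is affine in $\kappa$. Then $\alpha\cdot G_\kappa\alpha$ is a positive sum of exponentials in $\kappa$. It has no interior maximum unless $\kappa$ acts on no channel that carries current. Apart from that case, a geodesic that holds the barriers in the interior of $\mcK$ is never optimal.

The size of the failure is bounded by the range of the barriers. Suppose that at each $\lambda$, changing $\kappa$ alters each $k_e$ by a factor of at most $K=\me^B$. Then
\be
\ell^2\le\mcL^2\le\cosh^2(B/2)\;\ell^2 . \label{cosh}
\ee
To prove this, build $G_0$ from the smallest value of each $k_e$. On vectors that sum to zero, $Y_\kappa=G_0^{-1/2}G_\kappa G_0^{-1/2}$ has spectrum in $[1,K]$. On that interval $1/y\le(K+1-y)/K\le(K+1)^2/(4Ky)$. Apply the first inequality to each $Y_\kappa$, average over a mixture, and apply the second to the average $\bar Y$. The result is the matrix Kantorovich inequality~\cite{Marshall},
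\be
\overline{Y^{-1}}\le\frac{(K+1)^2}{4K}\,\bar Y^{-1}=\cosh^2(B/2)\,\bar Y^{-1}.
\ee
So some $\kappa$ in the optimal mixture has friction at most $\cosh^2(B/2)F^2$. Integrating along paths gives Eq.~\eqref{cosh}.

For Arrhenius kinetics on a convex set $\mcK$, the constant improves to Specht's ratio~\cite{Specht},
\be
\mcL^2\le\mcS(B)\,\ell^2,\quad \mcS(B)=\max_{0\le x\le1}\frac{1-x+x\me^B}{\me^{xB}} . \label{specht}
\ee
Indeed, each $k_e$ is its minimum value times $\me^{xB}$, with $x\in[0,1]$ affine in $\kappa$. Since $\me^{xB}\le1-x+x\me^B$, the average of $k_e$ over a mixture is at most $\mcS$ times its value at the average control $\bar\kappa$. Thus $\bar G\le\mcS G_{\bar\kappa}$, which proves Eq.~\eqref{specht}. We show below that both constants are sharp.

These gains do not contradict the linear-response expansion, because they cannot be had by slow protocols. If the total variation of $\kappa(t)$ is $o(\tau)$, then for arbitrary $\lambda(t)$
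\be
\liminf_{\tau\to\infty}\tau\Sigma\ge\mcL^2 . \label{slow}
\ee
Equation~\eqref{upper}, applied with a piecewise constant $\kappa(s)$ and no mixing, shows that $\mcL^2$ can be approached within this class.

To prove Eq.~\eqref{slow}, we may assume that $\tau\Sigma$ is bounded. Connectivity and Eq.~\eqref{floor} give $|p-\pi(\lambda)|^2\le C\sigma$. Let $\pi(q(t))$ be an equilibrium nearest to $p(t)$, at distance $\varepsilon(t)$. Then $\int dt\,\varepsilon^2\le C\Sigma$, and $\varepsilon\to0$ uniformly because $|\dot p|^2\le C\sigma$. Fix a window length $\Delta$. By averaging over $t_0$, we can choose times $t_j=t_0+j\Delta$ with $\sum_j\varepsilon(t_j)^2\le C\Sigma/\Delta$. Let $\Sigma_j$ be the entropy produced in window $j$, let $q_j=q(t_j)$, and let $G_j$ be the equilibrium Onsager matrix at $(q_j,\kappa(t_j))$.

Within window $j$, $p$ moves by at most $C\sqrt{\Delta\Sigma_j}$, and $\lambda(t)-q_j$ tends to zero in mean square, uniformly in $j$. Call the window quiet if $\kappa$ varies by less than $\delta$ in it. In a quiet window $\int dt\,G\le(1+\eta)\Delta G_j$, where $\eta\to0$ as $\tau\to\infty$ and then $\delta\to0$. Equation~\eqref{CS} then gives $\|p(t_{j+1})-p(t_j)\|_{G_j}^2\le(1+\eta)\Delta\Sigma_j$. Up to a factor $1+o(1)$, the segment from $q_j$ to $q_{j+1}$ therefore has friction length at most
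\be
\sqrt{(1+\eta)\Delta\Sigma_j}+C\varepsilon(t_j)+C\varepsilon(t_{j+1}) .
\ee
The other windows obey the same bound with $1+\eta$ replaced by $C$. There are only $o(\tau)$ of them, so their first terms sum to $o(1)$ by the Cauchy-Schwarz inequality. The two incomplete windows at the ends also contribute $o(1)$. Adding all the segments,
\be
\mcL\le\left(\sqrt{1+\eta}+C/\Delta\right)\sqrt{\tau\Sigma}+o(1).
\ee
Letting $\tau\to\infty$, $\delta\to0$ and $\Delta\to\infty$ proves Eq.~\eqref{slow}. Whenever $\ell<\mcL$, near-optimal protocols must keep their barriers moving at a mean speed that stays bounded away from zero as $\tau\to\infty$.

When channels can close completely, balanced distributions need not be equilibria, and shortest paths can leave the equilibrium manifold. Suppose, for instance, that channels open one at a time, and that each can be balanced at $p$ with largest conductance $w_e$. Then $H=\max_ew_e(\nabla_e\phi)^2$, and linear programming duality gives $F=\min\sum_e|J_e|/\sqrt{w_e}$ over currents $J$ that produce the velocity $v$. This resembles the $L^1$ transport cost found under unrestricted control at fixed activity or mobility~\cite{Dechant,VanVu}. Here it needs only gates and one energetic control of sufficient range that tilts every channel.

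Equation~\eqref{main} also shows that only balanced controls matter. Nonconservative forces can lower the dissipation at finite duration~\cite{Remlein}. However, a control with a net force around an open cycle is never balanced, so it cannot lower the coefficient of $1/\tau$, whatever the constraints.

Several ingredients have precedents. Averaging over rapidly switched controls is classical in control theory~\cite{Warga} and finite-time thermodynamics~\cite{Rozonoer}, and fast switching maximizes the power of two-level engines~\cite{Erdman}. At a single point, Eqs.~\eqref{Fa} and~\eqref{test} are the problem and the equivalence theorem of $c$-optimal experimental design~\cite{Elfving}. A similar convex program minimizes electrical resistance~\cite{Ghosh}. That long optimal trajectories stay near equilibrium is a turnpike property~\cite{Maschke}, and bounds on the work under protocol constraints were obtained in Ref.~\cite{Kolchinsky}. What is new is the exact law~\eqref{main} for general control sets, and its sharp comparison with friction geodesics.

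\paragraph*{\bf Applications.}
Consider $n$ independent spins $s_j=\pm1$ with energy $-\lambda\sum_js_j$. Spin $j$ is redrawn from equilibrium at the rate $k_j=\me^{B\kappa_j}$, where $\kappa_j\in[0,1]$ measures its contact with a catalyst. Let $m=\tanh\lambda$ and $\vartheta=\arcsin m$. Each spin relaxes exponentially, so
\be
\zeta\dot\lambda^2=\dot\vartheta^2\sum_j1/k_j .
\ee
A mixture replaces each $k_j$ by its average $\bar k_j$.

First let two spins share one catalyst, which touches at most one of them at a time ($\kappa_1\kappa_2=0$). The geodesic leaves it on one spin. Mixtures obey $\bar k_1+\bar k_2\le1+\me^B$, and the best one divides the time equally. For a total change $\Delta\vartheta$,
\be
\mcL^2=(1+\me^{-B})\,\Delta\vartheta^2,\qquad \ell^2=\frac{4\,\Delta\vartheta^2}{1+\me^B} .
\ee
The ratio is exactly $\cosh^2(B/2)$, so Eq.~\eqref{cosh} is sharp. For $B=6$ the geodesic dissipates about one hundred times the minimum.

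Infinitely fast switching is not needed for a gain. Let $\vartheta$ change at a constant rate while the catalyst changes sides after each interval $h$. The magnetization lag $z_j=m-\langle s_j\rangle$ obeys $\dot z_j=\dot m-k_j(t)z_j$. Hence $z_j=\dot m\,\theta_j(t)+O(\tau^{-2}+\tau^{-1}\me^{-t})$, where $\theta_j$ is the periodic solution of $\dot\theta_j=1-k_j\theta_j$. The excess power is $\dot\lambda\sum_jz_j$, and $\dot\lambda\dot m=\dot\vartheta^2$. Averaging $\theta_j$ over a period gives
\be
\frac{\tau\Sigma}{\Delta\vartheta^2}\to1+\me^{-B}-\frac{2(1-\me^{-B})^2}{h\left[\coth\frac h2+\coth\frac{h\me^B}2\right]} .
\ee
This beats the geodesic for every finite $h$. It recovers $\mcL^2$ as $h\to\infty$ and $\ell^2$ as $h\to0$.

If the two spins have separate fields, the optimal rates are $\bar k_j\propto|\dot\vartheta_j|$ whenever $\me^{-B}\le|\dot\vartheta_1/\dot\vartheta_2|\le\me^B$. In that range
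\be
F=\frac{|\dot\vartheta_1|+|\dot\vartheta_2|}{\sqrt{1+\me^B}} .
\ee
The unit ball of $F$ has flat faces, so no Riemannian metric describes this system.

Next let the catalyst be divisible among $n$ spins in a common field, with $\sum_j\kappa_j=xn$ an integer. This control set is convex. The geodesic spreads the catalyst evenly, giving $\mcL^2=n\,\me^{-xB}\Delta\vartheta^2$. Mixtures obey $\sum_j\bar k_j\le n(1-x+x\me^B)$. Cycling full contact among the spins attains this bound with equal $\bar k_j$, giving $\ell^2=n\Delta\vartheta^2/(1-x+x\me^B)$. Since $x$ can be any rational number in $[0,1]$, Eq.~\eqref{specht} is sharp.

Finally, consider a field of strength $g$ that rotates through half a turn. One spin $s_0$ feels the component $g\cos\lambda$ and relaxes at unit rate. A further $n$ spins feel $g\sin\lambda$ and relax at a common gated rate $\kappa\in[0,1]$. The friction diverges as the gate closes, so the geodesic keeps it fully open. Along the equilibrium path, the angle $\vartheta$ of every spin has total variation $2\vartheta_g$, where $\vartheta_g=\arcsin\tanh g$. Minkowski's inequality then gives $\mcL^2\ge4(n+1)\vartheta_g^2$.

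The optimum does the opposite. With the gate closed, the $n$ spins remain unpolarized, as the target requires. The path leaves the equilibrium manifold but stays balanced, and has length $2\vartheta_g$. No path is shorter. At any balanced distribution, $\phi=s_0/\sqrt{1-\langle s_0\rangle^2}$ has $H=1$, so Eq.~\eqref{Fb} gives $F\ge|d\arcsin\langle s_0\rangle/ds|$. Thus $\ell^2=4\vartheta_g^2$. Choosing the control of infinite friction reduces the dissipation by a factor of at least $n+1$.

Our results concern the leading order in $1/\tau$, and the lower bound carries no rate of convergence. They do not cover inertia or quantum coherence. As in Ref.~\cite{SC}, the dissipation of the apparatus that moves the controls is not counted. Within these limits, Eq.~\eqref{main} reduces the search over all protocols to a shortest-path problem whose metric is given by a convex program at each point.

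\end{document}
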